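\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\pmod}[1]{\,\,(\mathrm{mod}\,\,{#1})}

\title[Sums of four polygonal numbers]{Sums of four polygonal numbers
and averages over prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Jang, Kane, and Tse showed that, up to an error
$O(n^{\frac{15}{16}+\varepsilon})$, one sixteenth of the representations of
$n$ as a weighted sum of four generalized polygonal numbers have nonnegative
indices. We give a short proof of their theorem, with the smaller error
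$O(n^{\frac{9}{10}+\varepsilon})$. The proof replaces the equation by a
congruence modulo a prime and averages over the prime. It needs neither
modular transformations nor a Farey dissection.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Questions about sums of polygonal numbers go back to Fermat. For $m\geq 3$,
the \emph{$m$-gonal numbers} are the values of
\[
p_m(\ell):=\frac{(m-2)\ell^2-(m-4)\ell}{2}
\]
at $\ell\in\N_0$, and the \emph{generalized $m$-gonal numbers} are its values
at $\ell\in\Z$. Fermat's assertion that $m$ of the $m$-gonal numbers suffice
to represent any positive integer was confirmed by Lagrange for $m=4$, by
Gauss for $m=3$, and by Cauchy in general. For squares, Jacobi also counted
the representations:
\begin{equation}\label{eqn:Jacobi}
\#\left\{\bm{x}\in\Z^4: x_1^2+x_2^2+x_3^2+x_4^2=n\right\}
=8\sum_{d\mid n,\ 4\nmid d}d.
\end{equation}

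To pose the counting problem for other $m$, fix $\bm{\alpha}\in\N^4$ and let
$r_{m,\bm{\alpha}}(n)$ and $r^*_{m,\bm{\alpha}}(n)$ be the numbers of
solutions of
\begin{equation}\label{eqn:polygonal}
\sum_{1\leq j\leq 4}\alpha_jp_m(\ell_j)=n
\end{equation}
with $\bm{\ell}\in\N_0^4$ and with $\bm{\ell}\in\Z^4$, respectively.
Completing the square leads to the form
$Q(\bm{x}):=\sum_{j=1}^4\alpha_jx_j^2$ and to the counting functions
\begin{align*}
s_{r,M,\bm{\alpha}}(n)&:=\#\left\{\bm{x}\in\N^4:
Q(\bm{x})=n,\ x_j\equiv r\pmod{M}\text{ for all }j\right\},\\
s^*_{r,M,\bm{\alpha}}(n)&:=\#\left\{\bm{x}\in\Z^4:
Q(\bm{x})=n,\ x_j\equiv r\pmod{M}\text{ for all }j\right\}.
\end{align*}

The starred functions are Fourier coefficients of modular forms, and much is
known about them. For $\bm{\alpha}=(1,1,1,1)$, for instance, Li and Wang
\cite{LiWang} expressed $r^*_{m,\bm{\alpha}}(n)$ through Hurwitz class
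numbers, and Bruda \cite{Bruda} related it asymptotically to
\eqref{eqn:Jacobi}. Asymptotic formulas for quaternary forms originate in
Kloosterman's refinement of the Circle Method \cite{Kloosterman}. Lattice
points in a region of an ellipsoid were counted by Malyshev \cite{Malyshev}
(see also \cite{Podsypanin}), and smoothly weighted counts were obtained by
Heath-Brown \cite{HeathBrown} and Jones \cite{Jones}.

Bringmann, Jang, Kane, and Tse \cite[Theorem 1.1]{BJKT} proved that each
unstarred function is $\frac1{16}$ of its starred counterpart, up to
$O(n^{\frac{15}{16}+\varepsilon})$. Their argument starts from the
transformation laws of false theta functions \cite{BringmannNazaroglu},
analyzes the integrals that obstruct modularity, and then runs Kloosterman's
method. This last step requires Gauss sums and incomplete Kloosterman sums to
arbitrary moduli. Our purpose is to give a proof that avoids all of these
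steps. It also yields a smaller error term.

\begin{theorem}\label{thm:main}
Fix $\bm{\alpha}\in\N^4$ and $\varepsilon>0$.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item For $r,M\in\N$,
\[
s_{r,M,\bm{\alpha}}(n)=\frac1{16}s^*_{r,M,\bm{\alpha}}(n)
+O\left(n^{\frac9{10}+\varepsilon}\right).
\]
\item For $m\geq5$,
\[
r_{m,\bm{\alpha}}(n)=\frac1{16}r^*_{m,\bm{\alpha}}(n)
+O\left(n^{\frac9{10}+\varepsilon}\right).
\]
\end{enumerate}
\end{theorem}

Here and below, $n\in\N$, and implied constants depend at most on
$\bm{\alpha}$, $\varepsilon$, and $M$ or $m$.

\begin{rem}
Apart from elementary textbook facts, the only result that we quote is Weil's
bound \eqref{eqn:Weil} for complete Kloosterman sums to prime modulus. The
exponent $\frac{15}{16}$ of \cite{BJKT} already follows from a weaker,
elementary bound for these sums; see the remark in Section \ref{sec:proof}.
We have aimed at a short argument and do not claim that $\frac9{10}$ is the
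best exponent within reach of heavier methods.
\end{rem}

The corollaries in \cite{BJKT} inherit the new error term. We record the
first of them, writing $\sigma(n):=\sum_{d\mid n}d$.

\begin{corollary}\label{cor:hexagonal}
The number of representations of $n$ by four hexagonal numbers is
\[
r_{6,(1,1,1,1)}(n)=\frac1{16}\sigma(2n+1)
+O\left(n^{\frac9{10}+\varepsilon}\right).
\]
\end{corollary}

The idea of the proof is the following. As in \cite{BJKT}, the problem
reduces to bounding the $n$-th term of certain sequences $c(\nu)$ of signed
representation numbers, with $\nu\ll n$. Parseval's identity shows that
$|c(\nu)|$ is $O(n^{\frac12+\varepsilon})$ on average. Weil's bound controls
the sum of $c(\nu)$ over $\nu\equiv n\pmod{p}$ for a prime $p$. If $p$ runs
over primes of size $n^{\frac35}$, then $n$ lies in all of these progressions,
while any other $\nu\ll n$ lies in at most one. Averaging over $p$ therefore
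isolates $c(n)$.

Recovering one coefficient from progressions with a varying modulus is an idea
of Duke and Iwaniec \cite{DukeIwaniec}, who applied it to $L$-functions. It is
closely related to Jutila's form of the Circle Method \cite{Jutila}, in which
a mean square bound allows one to choose the moduli freely. The passage from
Gauss sums to Kloosterman sums is due to Kloosterman \cite{Kloosterman}. What
makes these ideas applicable here, without any modularity, is the elementary
Lemma \ref{lem:product}.

Section \ref{sec:setup} contains the reduction to signed representation
numbers, and Section \ref{sec:facts} collects three facts on exponential sums.
The two estimates for averages of $c(\nu)$ are established in Section
\ref{sec:average}. We combine them in Section \ref{sec:proof} to obtain
Theorem \ref{thm:main}, and deduce Corollary \ref{cor:hexagonal} in Section
\ref{sec:corollary}.

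\section{Polygonal numbers and sums of squares with periodic weights}
\label{sec:setup}

The reductions in this section follow \cite[Section 2]{BJKT}, where they are
phrased in terms of theta functions and false theta functions. We include the
proofs, beginning with a standard bound.

\begin{lemma}\label{lem:binary}
For fixed $a,b\in\N$ and $0\leq\nu\leq n$, the equation $ax^2+by^2=\nu$ has
$O_{a,b}(n^{\varepsilon})$ integer solutions. Hence $Q(\bm{x})=n$ has
$O(n^{\frac12+\varepsilon})$ integer solutions in which one coordinate takes a
prescribed value.
\end{lemma}

\begin{proof}
We may assume that $\nu\geq1$. Then $ax+y\sqrt{-ab}$ is an integer of norm
$a\nu$ in $\mathbb{Q}(\sqrt{-ab})$. This field has at most six units, and the
number of its integral ideals of norm $a\nu$ is at most the number of divisors
of $a\nu$. The divisor bound gives the first claim. For the second, fix one
further coordinate in $O(\sqrt n)$ ways.
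\end{proof}

For a tuple $\bm{\psi}=(\psi_1,\dots,\psi_4)$ of functions $\Z\to[-1,1]$ with
period $M$, define
\[
S_{\bm{\psi}}(n):=\sum_{\substack{\bm{x}\in\N^4\\ Q(\bm{x})=n}}
\prod_{j=1}^4\psi_j(x_j).
\]
Let $\chi$ be the indicator function of $r+M\Z$, and let
$\chi_{\pm}(x):=\frac12(\chi(x)\pm\chi(-x))$ be its even and odd parts.

\begin{lemma}\label{lem:split}
With $\bm{\psi}$ running over the fifteen tuples in $\{\chi_+,\chi_-\}^4$ that
have at least one entry $\chi_-$, we have
\[
s_{r,M,\bm{\alpha}}(n)=\frac1{16}s^*_{r,M,\bm{\alpha}}(n)
+\sum_{\bm{\psi}}S_{\bm{\psi}}(n)+O\left(n^{\frac12+\varepsilon}\right).
\]
\end{lemma}

\begin{proof}
Insert $\chi=\chi_++\chi_-$ into
$s_{r,M,\bm{\alpha}}(n)=S_{(\chi,\chi,\chi,\chi)}(n)$ and expand. Apart from
the fifteen terms in the statement, we obtain
\[
\frac1{16}\sum_{\substack{\bm{x}\in\N^4\\ Q(\bm{x})=n}}
\prod_{j=1}^4\left(\chi(x_j)+\chi(-x_j)\right).
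\]
This sum is the number of vectors counted by $s^*_{r,M,\bm{\alpha}}(n)$ that
have no zero coordinate. By Lemma \ref{lem:binary}, only
$O(n^{\frac12+\varepsilon})$ vectors are omitted.
\end{proof}

We next pass from polygonal numbers to squares. From now on,
$A:=\alpha_1+\alpha_2+\alpha_3+\alpha_4$.

\begin{lemma}\label{lem:polygonal}
For $m\geq5$ and $n':=8(m-2)n+(m-4)^2A$, we have
\[
r^*_{m,\bm{\alpha}}(n)=s^*_{m,2(m-2),\bm{\alpha}}(n'),\qquad
r_{m,\bm{\alpha}}(n)=s_{m,2(m-2),\bm{\alpha}}(n')
+O\left(n^{\frac12+\varepsilon}\right).
\]
\end{lemma}

\begin{proof}
Put $x_j:=2(m-2)\ell_j-(m-4)$, so that $x_j^2=8(m-2)p_m(\ell_j)+(m-4)^2$. This
maps the integer solutions of \eqref{eqn:polygonal} bijectively to the
solutions of $Q(\bm{x})=n'$ with all $x_j\equiv m\pmod{2(m-2)}$. Moreover,
$\ell_j\geq1$ if and only if $x_j\geq1$. A solution with $\ell_j=0$ has
$x_j=4-m$, and there are $O(n^{\frac12+\varepsilon})$ of these by Lemma
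\ref{lem:binary}.
\end{proof}

\section{Basic facts on exponential sums}\label{sec:facts}

Write $e(t):=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to $\Z$.
Let $p$ be an odd prime, denote inverses modulo $p$ by a bar, and let
$a,b\in\Z$ with $p\nmid a$. Completing the square in the \emph{Gauss sum}
gives the classical evaluation
\begin{equation}\label{eqn:Gauss}
G(a,b;p):=\sum_{y\pmod{p}}e\left(\frac{ay^2+by}{p}\right)
=\left(\frac ap\right)G_p\,e\left(-\frac{\overline{4a}\,b^2}{p}\right),
\end{equation}
where $(\frac{\cdot}{p})$ is the Legendre symbol and $G_p:=G(1,0;p)$ satisfies
$G_p^2=\pm p$. Weil's bound \cite{Weil} for the \emph{Kloosterman sum} states
that
\begin{equation}\label{eqn:Weil}
\left|\sum_{h=1}^{p-1}e\left(\frac{ah+b\overline h}{p}\right)\right|
\leq2\sqrt p.
\end{equation}
This includes the case $p\mid b$, in which the sum equals $-1$.

We also use the following case of the Kusmin--Landau inequality.

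\begin{lemma}\label{lem:KL}
Let $N\in\N$ and $0<\lambda\leq\frac12$. Suppose that $\phi\in\R[x]$ has
degree at most two and that $t_x:=\phi(x+1)-\phi(x)$ lies in
$[\lambda,1-\lambda]$ for $1\leq x\leq N$. Then
\[
\left|\sum_{x=1}^Ne(\phi(x))\right|\leq\frac1\lambda.
\]
\end{lemma}

\begin{proof}
Set $u_x:=(e(t_x)-1)^{-1}=-\frac12-\frac i2\cot(\pi t_x)$. Then
$|u_x|\leq\frac1{4\lambda}$ and
$e(\phi(x))=u_x(e(\phi(x+1))-e(\phi(x)))$. Partial summation bounds the sum by
$|u_1|+|u_N|+\sum_{x=1}^{N-1}|u_{x+1}-u_x|$. Since $\cot(\pi t_x)$ is
monotonic in $x$, the last sum equals $|u_N-u_1|$.
\end{proof}

\section{Bounding $c(\nu)$ on average}\label{sec:average}

In this section, $\psi_1,\dots,\psi_4:\Z\to[-1,1]$ have period $M$, and
$\psi_1$ is odd. Fix $n\geq4$, put $N:=\lfloor\sqrt n\rfloor$, and define
$f_j$, $F$, and $c(\nu)$ by
\[
f_j(\theta):=\sum_{x=1}^N\psi_j(x)e\left(\alpha_jx^2\theta\right),\qquad
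F(\theta):=\prod_{j=1}^4f_j(\theta)=:\sum_{\nu\in\Z}c(\nu)e(\nu\theta).
\]
Then $c(n)=S_{\bm{\psi}}(n)$, and $c(\nu)=0$ unless $1\leq\nu\leq An$.

\subsection{Summing $|c(\nu)|$}

The sum $f_2$ can only be large near fractions with small denominator, and
there $f_1$ is small because $\psi_1$ is odd. This gives an analogue of
Hecke's bound for cusp forms of weight one. The intermediate estimate
\eqref{eqn:fj} is of a classical type; compare \cite[Theorem 4.1]{Vaughan}.

\begin{lemma}\label{lem:product}
Uniformly for $\theta\in\R$, we have $f_1(\theta)f_2(\theta)\ll N\log^2N$.
\end{lemma}

\begin{proof}
By Dirichlet's approximation theorem, we may write $\theta=\frac hk+\beta$
with
\[
\gcd(h,k)=1,\qquad 1\leq k\leq 6AMN,\qquad |\beta|\leq\frac1{6AMNk}.
\]
Put $q:=Mk$, so that $q\ll N$. The function
$g_j(x):=\psi_j(x)e(\frac{\alpha_jhx^2}{k})$ has period $q$. Inserting its
finite Fourier expansion gives
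\begin{equation}\label{eqn:expand}
f_j(\theta)=\sum_{b=0}^{q-1}\gamma_j(b)
\sum_{x=1}^Ne\left(\alpha_j\beta x^2+\frac{bx}{q}\right),\qquad
\gamma_j(b):=\frac1q\sum_{x\pmod{q}}g_j(x)e\left(-\frac{bx}{q}\right).
\end{equation}
To bound the coefficients, we expand the square and find that
\[
|\gamma_j(b)|^2\leq\frac1{q^2}\sum_{d\pmod{q}}
\left|\sum_{x\pmod{q}}g_j(x+d)\overline{g_j(x)}\right|.
\]
The shift $x\mapsto x+M$ multiplies the inner sum by
$e(\frac{2\alpha_jMhd}{k})$. That sum therefore vanishes unless
$k\mid2\alpha_jMd$, which holds for at most $2\alpha_jM^2$ classes $d$ modulo
$q$. Hence $\gamma_j(b)\ll q^{-\frac12}$ for every $b$.

For $1\leq x\leq N$, we have $|\alpha_j\beta(2x+1)|\leq3AN|\beta|\leq
\frac1{2q}$. So for $1\leq b<q$, Lemma \ref{lem:KL} applies to the sum over
$1\leq x\leq N$ in \eqref{eqn:expand} with $\lambda=\frac12\|\frac bq\|$. Thus
\begin{equation}\label{eqn:fj}
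f_j(\theta)\ll|\gamma_j(0)|N
+\frac1{\sqrt q}\sum_{b=1}^{q-1}\left\|\frac bq\right\|^{-1}
\ll|\gamma_j(0)|N+\sqrt q\log N.
\end{equation}
Since $g_1$ is odd, $\gamma_1(0)=0$. Recalling that $q\ll N$, we conclude that
\[
f_1(\theta)\ll\sqrt q\log N,\qquad
f_2(\theta)\ll\frac N{\sqrt q}\log N.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:mean}
We have
\[
\sum_{\nu}|c(\nu)|\ll n^{\frac32+\varepsilon}.
\]
\end{proposition}

\begin{proof}
The integral $\int_0^1|f_3(\theta)f_4(\theta)|^2d\theta$ is at most the number
of solutions of $\alpha_3x^2+\alpha_4y^2=\alpha_3u^2+\alpha_4v^2$ with
$1\leq x,y,u,v\leq N$. By Lemma \ref{lem:binary}, this number is
$O(n^{1+\varepsilon})$. Parseval's identity and Lemma \ref{lem:product} now
give
\[
\sum_\nu|c(\nu)|^2=\int_0^1|F(\theta)|^2d\theta
\ll N^2\log^4N\int_0^1|f_3(\theta)f_4(\theta)|^2d\theta
\ll n^{2+2\varepsilon}.
\]
At most $An$ of the $c(\nu)$ are nonzero, so the Cauchy--Schwarz inequality
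finishes the proof.
\end{proof}

\subsection{Summing $c(\nu)$ over a progression}

Set $D:=2M\alpha_1\alpha_2\alpha_3\alpha_4$.

\begin{proposition}\label{prop:progression}
If $p>N$ is a prime with $p\nmid Dn$, then
\[
\sum_{\nu\equiv n\pmod{p}}c(\nu)\ll\frac{n^{\frac32}}{p}+p^{\frac32}\log^4p.
\]
\end{proposition}

\begin{proof}
By orthogonality,
\begin{equation}\label{eqn:orthogonality}
\sum_{\nu\equiv n\pmod{p}}c(\nu)
=\frac1p\sum_{h=0}^{p-1}e\left(-\frac{nh}{p}\right)F\left(\frac hp\right).
\end{equation}
The odd function $\psi_1$ sums to zero over each period, so $f_1(0)\ll1$ and
$F(0)\ll N^3$. The term $h=0$ thus contributes $O(n^{\frac32}p^{-1})$.

For $h\neq0$, we complete the sums $f_j$, writing
\[
f_j\left(\frac hp\right)=\sum_{b\pmod{p}}w_j(b)G(\alpha_jh,b;p),\qquad
w_j(b):=\frac1p\sum_{x=1}^N\psi_j(x)e\left(-\frac{bx}{p}\right).
\]
The weights $w_j(b)$ do not depend on $h$, and $|w_j(0)|\leq1$. For
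$p\nmid b$, sorting $x$ into classes modulo $M$ splits $pw_j(b)$ into $M$
geometric sums with ratio $e(-\frac{Mb}{p})$. Since $p\nmid M$, it follows
that
\begin{equation}\label{eqn:weights}
\sum_{b\pmod{p}}|w_j(b)|
\ll1+\frac1p\sum_{b=1}^{p-1}\left\|\frac{Mb}{p}\right\|^{-1}\ll\log p.
\end{equation}
By \eqref{eqn:Gauss}, we have
\[
\prod_{j=1}^4G(\alpha_jh,b_j;p)
=\left(\frac{\alpha_1\alpha_2\alpha_3\alpha_4}{p}\right)p^2\,
e\left(-\frac{B(\bm{b})\overline h}{p}\right),\qquad
B(\bm{b}):=\sum_{j=1}^4\overline{4\alpha_j}\,b_j^2.
\]
The terms with $h\neq0$ in \eqref{eqn:orthogonality} therefore add up to
\[
\left(\frac{\alpha_1\alpha_2\alpha_3\alpha_4}{p}\right)p
\sum_{\bm{b}\in(\Z/p\Z)^4}\Bigg(\prod_{j=1}^4w_j(b_j)\Bigg)
\sum_{h=1}^{p-1}e\left(-\frac{nh+B(\bm{b})\overline h}{p}\right).
\]
As $p\nmid n$, this is $O(p^{\frac32}\log^4p)$ by \eqref{eqn:Weil} and
\eqref{eqn:weights}.
\end{proof}

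\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to average over $p$.

\begin{proposition}\label{prop:odd}
If $\psi_1,\dots,\psi_4:\Z\to[-1,1]$ have period $M$ and at least one of them
is odd, then
\[
S_{\bm{\psi}}(n)=O\left(n^{\frac9{10}+\varepsilon}\right).
\]
\end{proposition}

\begin{proof}
After permuting the pairs $(\alpha_j,\psi_j)$, we may assume that $\psi_1$ is
odd, so that Section \ref{sec:average} applies and $S_{\bm{\psi}}(n)=c(n)$.
Put $P:=n^{\frac35}$. We may assume that $n$ is large, and in particular that
$P^2>\max\{A,D\}n$.

Let $\mathcal P$ be the set of primes in $(P,2P]$ that do not divide $Dn$. At
most one prime is excluded, so $|\mathcal P|\gg\frac{P}{\log P}$ by
Chebyshev's estimate. If $\nu\neq n$ and $c(\nu)\neq0$, then
$0<|\nu-n|<P^2$, and hence at most one $p\in\mathcal P$ divides $\nu-n$.
Therefore
\[
\left|\sum_{p\in\mathcal P}\ \sum_{\nu\equiv n\pmod{p}}c(\nu)
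-|\mathcal P|\,c(n)\right|\leq\sum_{\nu\neq n}|c(\nu)|.
\]
Dividing by $|\mathcal P|$ and applying Propositions \ref{prop:mean} and
\ref{prop:progression}, we obtain
\begin{equation}\label{eqn:final}
c(n)\ll P^{\frac32}\log^4P+\frac{n^{\frac32+\varepsilon}\log P}{P}.
\end{equation}
Both terms are $O(n^{\frac9{10}+2\varepsilon})$, and $\varepsilon>0$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Apply Proposition \ref{prop:odd} to each of the fifteen sums in Lemma
\ref{lem:split}.

\noindent
(2) Apply part (1) at $n'$ with $r=m$ and $M=2(m-2)$. Since $n'\ll n$, the
claim follows from Lemma \ref{lem:polygonal}.
\end{proof}

\begin{rem}
Sali\'e \cite{Salie} and Davenport \cite{Davenport} showed by elementary means
that the sum in \eqref{eqn:Weil} is $O(p^{\frac23})$; see also
\cite{GarciaTodd}. With this bound in place of Weil's, the factor
$P^{\frac32}$ in \eqref{eqn:final} becomes $P^{\frac53}$. The choice
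$P=n^{\frac9{16}}$ then gives exactly the error term
$O(n^{\frac{15}{16}+\varepsilon})$ of \cite{BJKT}.
\end{rem}

\section{Proof of Corollary \ref{cor:hexagonal}}\label{sec:corollary}

\begin{proof}[Proof of Corollary \ref{cor:hexagonal}]
Since $8p_6(\ell)+1=(4\ell-1)^2$, the number of representations of $8n+4$ as a
sum of four squares of odd integers is $16r^*_{6,(1,1,1,1)}(n)$. In every
other representation of $8n+4$ by four squares, all entries are even, and
halving them gives a representation of $2n+1$. Hence \eqref{eqn:Jacobi} yields
\[
16r^*_{6,(1,1,1,1)}(n)=24\sigma(2n+1)-8\sigma(2n+1)=16\sigma(2n+1).
\]
Now use Theorem \ref{thm:main} (2).
\end{proof}

\end{document}
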